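\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbb{Z}}

\title[A short proof of Baek's torsion bound]
{A short proof of Baek's torsion bound for Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baek's lower bound for the torsion in the quotients of the gamma filtration of a Severi-Brauer variety. The proof evaluates the total gamma operation in a finite ring and needs no description of the higher terms of the filtration. As an application, we replace the maximum in Baek's bound by a product, both for the gamma filtration and for the Chow groups of the associated generic variety.
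\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $X$ be the Severi-Brauer variety of a central simple algebra $A$ whose degree is a power of $p$. Quillen described the ring $K_0(X)$ in terms of the indices of the tensor powers of $A$. Although this ring is torsion-free, the quotients $\Gamma^{d/d+1}(X)$ of its gamma filtration need not be. Karpenko \cite{Kar} bounded their torsion from below for $d=2$, and Baek \cite[Theorem 2.5]{Baek} extended the bound to higher $d$. For generic algebras these results produce torsion in the Chow groups. More recently, Karpenko and Mackall \cite{KM} compared the Chow ring with the graded Grothendieck ring, and Mackall \cite{Mac} found further torsion by means of the topological filtration with coefficients. We know of no proof of the general bound other than Baek's.

That proof starts from Karpenko's generators of the gamma filtration \cite[Propositions 4.1 and 4.10]{Kar}. A congruence is checked on these generators by an analysis of the valuations of their coefficients and exponents \cite[Lemma 2.4]{Baek}, following the method of \cite[Proposition 4.7]{Kar}. The congruence bounds from below the orders of two families of elements. A separate $p$-adic estimate, for sums of products of binomial coefficients over partitions, shows that these orders are finite.

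Here we prove the full theorem without the theorems on generators and without the estimate over partitions. We keep Baek's elements, written in a single formula, and we test them in a finite ring $R$ that is implicit in the congruences of Karpenko and Baek. The new step is to treat all the gamma operations at once. The total operation $\gamma_t$ turns sums into products, so it is determined by its values on Quillen's basis, which are the polynomials
\[
\bigl(1+(x^a-1)t\bigr)^{\ind(A^{\otimes a})}.
\]
Unless $a$ is divisible by a certain power $q$ of $p$, the order of the unit $1+(x^a-1)t$ of $R[t]$ divides $\ind(A^{\otimes a})$, so this polynomial is $1$. It follows immediately that the image in $R$ of the $r$th term of the filtration is divisible by $(x^q-1)^r$. Apart from the formal properties of $\gamma_t$, we use only Quillen's theorem and a classical fact on the index of a tensor power.

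Section 2 contains the proof (Lemmas \ref{elements} and \ref{key}, Theorem \ref{main}). It also shows that Baek's bounds in a fixed degree may be multiplied together (Corollary \ref{product}). In Section 3 we transfer this improvement to Chow groups (Corollary \ref{chow}).

Throughout, $v_p$ is the $p$-adic valuation, $[\,\cdot\,]$ is the integer part, and $G_{\tors}$ is the group of elements of finite order in an abelian group $G$. The degree, index, exponent and Severi-Brauer variety of $A$ are written $\deg(A)$, $\ind(A)$, $\exp(A)$ and $\SB(A)$. We call $A$ \emph{$p$-primary} if $\deg(A)$ is a power of $p$.

\section{Torsion in the quotients of the gamma filtration}

We begin with the definitions and the two results that we quote. For a smooth projective variety $X$, the total gamma operation $\gamma_t=\sum_{r\geq 0}\gamma_rt^r$ on $K_0(X)$ commutes with pull-backs and satisfies
\[
\gamma_0(\xi)=1,\quad \gamma_1(\xi)=\xi,\quad \gamma_t(\xi+\eta)=\gamma_t(\xi)\gamma_t(\eta),\quad \gamma_t([L]-1)=1+([L]-1)t,
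\]
where $L$ is any line bundle \cite{FL}. The ideal $\Gamma^d(X)$ is generated by the products $\gamma_{r_1}(\eta_1)\cdots\gamma_{r_h}(\eta_h)$ in which every $\eta_j$ has rank zero and $r_1+\cdots+r_h\geq d$. We put $\Gamma^{d/d+1}(X)=\Gamma^d(X)/\Gamma^{d+1}(X)$.

From now on $A$ is a $p$-primary algebra, $X=\SB(A)$, $N=\deg(A)$ and $n_a=\ind(A^{\otimes a})$. Over a splitting field $E$ the variety $X$ becomes a projective space; let $x$ be the class of its tautological line bundle. Quillen's theorem \cite[\S 8, Theorem 4.1]{Qui} shows that restriction identifies $K_0(X)$ with the subgroup of
\[
K_0(X_E)=\Z[x]/(x-1)^N
\]
spanned by the elements $n_ax^a$, $0\leq a<N$. The elements of rank zero are therefore the integer combinations of $\xi_a:=n_a(x^a-1)$, $1\leq a<N$, and
\begin{equation}\label{total}
\gamma_t(\xi_a)=\bigl(1+(x^a-1)t\bigr)^{n_a}.
\end{equation}

For any central simple algebra $B$ and any $r\geq 1$, the index of $B^{\otimes r}$ divides $\ind(B)/\gcd(r,\ind(B))$, and it equals $\ind(B)$ if $r$ is prime to $\ind(B)$ \cite[Theorem 5.5]{Sal}. Put $\alpha(k)=v_p(n_{p^k})$. Then $n_a=p^{\alpha(v_p(a))}$, and the \emph{$p$-sequence} $\bigl(\alpha(k)\bigr)$, $0\leq k\leq v_p(\exp(A))$, decreases strictly to $0$. Let $k_1<\cdots<k_m$ be all the integers $k\geq 1$ with $\alpha(k)\leq\alpha(k-1)-2$, and let $k_0=0$. The subsequence $\bigl(\alpha(k_i)\bigr)_{i=0}^m$ is the \emph{reduced sequence} of $A$. We have $m\geq 1$ exactly when $\exp(A)<\ind(A)$. For $1\leq i\leq m$ put
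\[
\epsilon(i)=\alpha(k_{i-1})+k_{i-1}-k_i.
\]
The function $\alpha(j)+j$ is nonincreasing for $0\leq j<k_i$ and constant for $k_{i-1}\leq j<k_i$. Hence
\begin{equation}\label{index}
\alpha(j)\geq\epsilon(i)+k_i-j\qquad\text{for all } 0\leq j<k_i.
\end{equation}

Our first lemma supplies elements of $\Gamma^d(X)$. It is the easy part of \cite[Proposition 4.1]{Kar}, and we include a proof.

\begin{lemma}\label{elements}
For $1\leq a<N$ and $d\geq 1$, we have $\dfrac{n_a}{\gcd(n_a,d)}(x^a-1)^d\in\Gamma^d(X)$.
\end{lemma}

\begin{proof}
Write $n=n_a$ and $d=hn+r$ with $1\leq r\leq n$. By (\ref{total}), $\Gamma^d(X)$ contains
\[
\xi_a^d=n^d(x^a-1)^d\quad\text{and}\quad\gamma_n(\xi_a)^h\gamma_r(\xi_a)=\binom{n}{r}(x^a-1)^d.
\]
Now $\binom nr=\frac nr\prod_{j=1}^{r-1}\frac{n-j}{j}$, and $v_p(n-j)=v_p(j)$ for $0<j<n$ because $n$ is a power of $p$. So the greatest common divisor of $n^d$ and $\binom nr$ is $n/\gcd(n,r)=n/\gcd(n,d)$.
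\end{proof}

Fix $1\leq i\leq m$ and $1<d<p^{\epsilon(i)}$, and set
\[
q=p^{k_i},\qquad \ell=[\log_p d],\qquad s=\epsilon(i)-\ell\geq 1,\qquad R=\Z[x]\big/\bigl(p^s,\,(x^q-1)^{d+1}\bigr).
\]
Note that $1<q\leq\exp(A)<N$. The second lemma is the heart of the argument.

\begin{lemma}\label{key}
The assignment $x\mapsto x$ defines a ring homomorphism $\pi\colon K_0(X_E)\to R$, and $\pi$ vanishes on $\Gamma^{d+1}(X)$.
\end{lemma}

\begin{proof}
We claim that for every $a\geq 1$ not divisible by $q$,
\begin{equation}\label{trivial}
\bigl(1+(x^a-1)t\bigr)^{n_a}=1\quad\text{in } R[t].
\end{equation}
Let $u=1+(x^a-1)t$, $j=v_p(a)<k_i$ and $P=p^{k_i-j+\ell+1}$. Since the $p$th power map is additive modulo $p$,
\[
u^P\equiv 1+\bigl(x^{ap^{k_i-j}}-1\bigr)^{p^{\ell+1}}t^P \pmod{pR[t]}.
\]
The last term is zero, as $q$ divides $ap^{k_i-j}$ and $p^{\ell+1}\geq d+1$. Thus $u^P\in 1+pR[t]$. By the binomial formula, the $p$th power map sends $1+p^rR[t]$ into $1+p^{r+1}R[t]$ for $r\geq 1$, so $u^{Pp^{s-1}}=1$. By (\ref{index}), the exponent $Pp^{s-1}=p^{\epsilon(i)+k_i-j}$ divides $n_a=p^{\alpha(j)}$. This proves (\ref{trivial}).

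For $a=1$, the coefficient of $t^{n_1}$ in (\ref{trivial}) gives $(x-1)^{n_1}=0$ in $R$. As $n_1\leq N$, the map $\pi$ is well defined.

Let $\eta=\sum b_a\xi_a$, with $b_a\in\Z$, be any element of rank zero in $K_0(X)$. By (\ref{total}) and (\ref{trivial}),
\[
\pi\bigl(\gamma_t(\eta)\bigr)=\prod_{q\mid a}\bigl(1+(x^a-1)t\bigr)^{b_an_a}\quad\text{in } R[[t]].
\]
Each $x^a-1$ in this product is a multiple of $x^q-1$, so the binomial series gives $\pi(\gamma_r(\eta))\in(x^q-1)^rR$ for all $r$. Therefore $\pi(\Gamma^{d+1}(X))\subseteq(x^q-1)^{d+1}R=0$.
\end{proof}

Baek's theorem now follows. The two cases in his definition of $\lambda(i,d)$ are combined below in one maximum: his first case is the one in which $\alpha(0)-dk_i$ attains it.

\begin{theorem}[{\cite[Theorem 2.5]{Baek}}]\label{main}
Suppose that $A$ is $p$-primary with $\exp(A)<\ind(A)$ and reduced sequence $\bigl(\alpha(k_i)\bigr)_{i=0}^m$, and let $X=\SB(A)$. For $1\leq i\leq m$ and $1<d<p^{\epsilon(i)}$, put
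\[
\lambda(i,d)=\epsilon(i)+v_p(d)-[\log_p d]-\max\{\alpha(0)-dk_i,\ \alpha(k_i),\ v_p(d)\}.
\]
Then $\Gamma^{d/d+1}(X)$ has an element whose order is finite and at least $p^{\lambda(i,d)}$. Consequently, $|\Gamma^{d/d+1}(X)_{\tors}|\geq\max_i p^{\lambda(i,d)}$, where $i$ runs over the indices with $d<p^{\epsilon(i)}$.
\end{theorem}

\begin{proof}
Let $v=v_p(d)$ and $c=\max\{\alpha(0)-dk_i,\,\alpha(k_i),\,v\}-v$, so that $\lambda(i,d)=s-c$. Since $v\leq\ell$, and $\alpha(0)\geq\epsilon(i)$ by (\ref{index}), we have
\begin{equation}\label{c}
c\geq\max\{\alpha(k_i)-v,\,0\}\quad\text{and}\quad c+dk_i\geq\alpha(0)-v\geq s.
\end{equation}
Hence, by Lemma \ref{elements} with $a=q$ and $a=1$, both terms of
\[
\tau=p^c(x^q-1)^d-p^cq^d(x-1)^d
\]
lie in $\Gamma^d(X)$.

As $x^q-1\equiv q(x-1)$ modulo $(x-1)^2$, the element $\tau$ is an integer combination of the powers $(x-1)^j$ with $d<j<N$. For such $j$ we have $n_1^j(x-1)^j=\xi_1^j\in\Gamma^{d+1}(X)$. So the class of $\tau$ in $\Gamma^{d/d+1}(X)$ has finite order.

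By Lemma \ref{key}, this order is a multiple of the additive order of $\pi(\tau)$, and $\pi(\tau)=p^c(x^q-1)^d$ by (\ref{c}). The ring $R$ is a free $\Z/p^s\Z$-module on the monomials of degree less than $q(d+1)$, and $(x^q-1)^d$ is monic of degree $qd$. Thus $\pi(\tau)$ has order $p^{\max\{s-c,\,0\}}\geq p^{\lambda(i,d)}$.
\end{proof}

Letting $i$ vary, we find that the bounds multiply.

\begin{corollary}\label{product}
Let $A$ and $X$ be as in Theorem \ref{main}, let $d\geq 2$, and let $I$ be the set of all $1\leq i\leq m$ with $d<p^{\epsilon(i)}$. Then
\[
|\Gamma^{d/d+1}(X)_{\tors}|\geq\prod_{i\in I}p^{\max\{\lambda(i,d),\,0\}}.
\]
\end{corollary}

\begin{proof}
Write $s_i$, $c_i$, $\pi_i$, $\tau_i$ for the objects attached above to $i\in I$. If $j<i$ are in $I$, then (\ref{c}) and (\ref{index}) give $c_j\geq\alpha(k_j)-v\geq\epsilon(i)-\ell=s_i$, so $\pi_i(\tau_j)=0$. For $0\leq i\leq m$, let $H_i$ be the finite subgroup of $\Gamma^{d/d+1}(X)$ generated by the classes of the $\tau_j$ with $j\in I$ and $j\leq i$. For $i\in I$, the map $H_i\to R$ induced by $\pi_i$ kills $H_{i-1}$, and its image contains an element of order $p^{\max\{\lambda(i,d),0\}}$. This number is therefore a lower bound for $[H_i:H_{i-1}]$. Multiplying over $i\in I$ gives the result.
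\end{proof}

\begin{example}
Every strictly decreasing sequence of integers ending in $0$ is the $p$-sequence of an algebra over a suitable field (\cite[Construction 2.8]{SV}, \cite[Lemma 3.10]{Kar}). Take $p$ odd, the sequence $(2m,2m-2,\ldots,2,0)$, and $2\leq d<p$. Then $k_i=i$, $\epsilon(i)=2m-2i+1$ and $\lambda(i,d)=1$ for all $1\leq i\leq m$. Theorem \ref{main} gives $|\Gamma^{d/d+1}(X)_{\tors}|\geq p$, while Corollary \ref{product} gives $|\Gamma^{d/d+1}(X)_{\tors}|\geq p^m$.
\end{example}

\begin{remark}
Baek's estimate over partitions also yields the relation
\[
p^{\alpha(0)-k_i-v}\bigl((x^q-1)^d-q^d(x-1)^d\bigr)\in\Gamma^{d+1}(X),
\]
which he uses later for upper bounds. It is not needed for Theorem \ref{main}, but it too has a short proof. Write $((1+y)^q-1)^d-q^dy^d=\sum_{j>d}e_jy^j$ in $\Z[y]$. The derivative of the left side is divisible by $dq$, so $dq$ divides $je_j$. Hence the integer $p^{\alpha(0)-k_i-v}e_j$ is a multiple of $n_1/\gcd(n_1,j)$, and Lemma \ref{elements} applies to each term after setting $y=x-1$.
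\end{remark}

\section{Torsion in the Chow groups of generic Severi-Brauer varieties}

We now pass to Chow groups in the same way as \cite{Kar} and \cite[Corollary 3.1]{Baek}. Given a $p$-primary algebra $A$ with $p$-sequence $\bigl(\alpha(k)\bigr)$, take a division algebra $B$, over some field, whose index and exponent both equal $\ind(A)$. Let $\bar A$ be its extension to the function field of the product of the generalized Severi-Brauer varieties $\SB(p^{\alpha(k)},B^{\otimes p^k})$, $1\leq k\leq v_p(\exp(A))$. The variety $\bar X=\SB(\bar A)$ is a \emph{generic variety} associated to $A$. The algebras $\bar A$ and $A$ have the same $p$-sequence, and the gamma filtration on $K_0(\bar X)$ coincides with the topological filtration \cite[Theorem 3.7, Lemma 3.10 and Definition 3.12]{Kar}.

\begin{corollary}\label{chow}
Let $A$, $d$ and $I$ be as in Corollary \ref{product}, and let $\bar X$ be a generic variety associated to $A$. Then
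\[
|\CH^d(\bar X)_{\tors}|\geq\prod_{i\in I}p^{\max\{\lambda(i,d),\,0\}}.
\]
\end{corollary}

\begin{proof}
The group $\CH^d(\bar X)$ maps onto the $d$th quotient of the topological filtration, with kernel annihilated by $(d-1)!$ \cite[Example 15.3.6]{Fu}. Hence $\CH^d(\bar X)_{\tors}$ maps onto $\Gamma^{d/d+1}(\bar X)_{\tors}$. Now apply Corollary \ref{product} to $\bar A$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Baek}
S.~Baek, \emph{On the torsion of Chow groups of Severi-Brauer varieties}, Israel J. Math. \textbf{207} (2015), 899--923. Statement numbers refer to arXiv:1206.2704.

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem{FL}
W.~Fulton and S.~Lang, \emph{Riemann-Roch algebra}, Grundlehren Math. Wiss. \textbf{277}, Springer-Verlag, New York, 1985.

\bibitem{Kar}
N.~A.~Karpenko, \emph{Codimension $2$ cycles on Severi-Brauer varieties}, $K$-Theory \textbf{13} (1998), 305--330.

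\bibitem{KM}
N.~Karpenko and E.~Mackall, \emph{On the $K$-theory coniveau epimorphism for products of Severi-Brauer varieties}, Ann. $K$-Theory \textbf{4} (2019), 317--344.

\bibitem{Mac}
E.~Mackall, \emph{A universal coefficient theorem with applications to torsion in Chow groups of Severi-Brauer varieties}, New York J. Math. \textbf{26} (2020), 1155--1183.

\bibitem{Qui}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. \textbf{341}, Springer-Verlag, Berlin, 1973, 85--147.

\bibitem{Sal}
D.~J.~Saltman, \emph{Lectures on division algebras}, CBMS Regional Conf. Ser. in Math. \textbf{94}, Amer. Math. Soc., Providence, RI, 1999.

\bibitem{SV}
A.~Schofield and M.~Van den Bergh, \emph{The index of a Brauer class on a Brauer-Severi variety}, Trans. Amer. Math. Soc. \textbf{333} (1992), 729--739.

\end{thebibliography}

\end{document}
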